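# Computable abelian groups without computable bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the p-basic tree problem of Ash, Knight and Oates: there is a computable reduced abelian p-group with no computable p-basic tree. It has length ω², the least possible. Moreover, no hyperarithmetic oracle computes p-basic trees for all computable reduced p-groups. We then show that computable presentability at length ω² is as complicated as its definition allows, so Khisamiev's characterization for smaller lengths has no level-by-level extension. Finally, we answer a question of Goncharov, Lempp and Solomon by constructing a computable ordered abelian group with no computable copy having a computable basis.

## 1. Introduction

Does every computable algebraic structure of a given kind have a computable copy with a computable basis? Harrison-Trainor, Melnikov and Montalbán [HMM] gave a sufficient condition that covers torsion-free abelian groups, Archimedean ordered abelian groups and several classes of fields. They closed by pointing to two open problems that it does not settle: the p-basic tree problem, and the case of arbitrary ordered abelian groups. We answer both negatively. We also determine the complexity of the classification problem behind the first.

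### Previous results

Fix a prime p. For a tree T, let G(T) be the abelian group generated by the nodes of T, subject to the relations that the root is 0 and that p times any other node is its parent. If G ≅ G(T), then T is a *p-basic tree* for G. Every countable abelian p-group has one (see [CH, R]), and these trees play the role of bases for p-groups.

Countable reduced abelian p-groups are classified by their Ulm invariants $u_G(\alpha)$. We call the function $k\mapsto u_G(\omega i+k)$ the *i-th block* of invariants. Below length ω² the effective theory is complete.

**Theorem** (Khisamiev [K]; Ash, Knight and Oates [AKO]; see [DMN]). *For a reduced abelian p-group G of length less than ω², the following are equivalent.*

1. *G has a computable copy.*
2. *G has a computable p-basic tree.*
3. *For each i, the relation $u_G(\omega i+k)\ge n$ is $\Sigma^0_{2i+2}$, and $\{k:u_G(\omega i+k)\neq0\}$ is empty or is the range of a $0^{(2i)}$-limitwise monotonic function.*

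The *p-basic tree problem* asks whether (1) and (2) are equivalent at all lengths. The accompanying classification problem asks for an extension of (3) to length ω² and beyond; see [DMN, M2]. Downey, Melnikov and Ng [DMN] confirmed a conjecture of Ash, Knight and Oates by showing that at length ω² the functions in (3) need not exist uniformly in i. To our knowledge, both problems have remained open already at length ω².

Goncharov, Lempp and Solomon [GLS] proved that a computable ordered abelian group with finitely many Archimedean classes has a computable copy with a computable basis (a maximal linearly independent set). They left the general case open.

### New results

**Theorem A.** *For every prime p there is a computable reduced abelian p-group of length ω² with no computable, or even computably enumerable (c.e.), p-basic tree.*

**Theorem B.** *For every prime p and hyperarithmetic set X there is a computable reduced abelian p-group with no X-c.e. p-basic tree. There is a computable reduced abelian p-group of length ω²·2 with no arithmetical p-basic tree.*

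A *description* of a reduced p-group of length ω² is an index for a computable sequence of formulas of arithmetic whose i-th term defines the i-th block of invariants. Every computable such group has a description.

**Theorem C.** *For every prime p, the set of descriptions of groups that have a computable copy is $\Sigma^0_3(0^{(\omega)})$-complete. Hardness is witnessed by descriptions of groups whose invariants are all 0 or ∞, with finitely many zeros in each block, and which satisfy condition (3) for every i.*

A level-by-level criterion has the form $\forall i\,\theta_i$, where the $\theta_i$ are arithmetical sentences computed from the description. Requiring uniformity, witnessed by an index a, gives the form $\exists a\,\forall i\,\theta_{a,i}$. All such conditions are $\Sigma^0_2(0^{(\omega)})$. By Theorem C, none of them characterizes the computable groups, however fast the complexity of the sentences grows.

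**Theorem D.** *There is a computable ordered abelian group with no computable copy having a computable basis. Its underlying group can be taken to be free abelian, or to be divisible.*

Thus ordered abelian groups fail to have the Mal'cev property of [HMM]. So do the models of the decidable o-minimal theory of divisible ordered abelian groups, in contrast with real closed fields.

Theorem A comes from comparing two lemmas. Suppose that at each stage s we demand that the Ulm invariant at some number $h_s$ vanish, and that the sequence $(h_s)$ has no strictly decreasing subsequence of length three. A computable group can meet every demand that is made infinitely often and stay reduced (Lemma 4.1). Yet such demands can defeat any given well-founded c.e. tree (Lemma 5.1).

## 2. Preliminaries

Until Section 7, "group" means countable abelian p-group. Algebraic background is in [F]. Write $G[p]=\{x:px=0\}$, and write $G^{\oplus\omega}$ for the direct sum of countably many copies of G. Define $p^{\alpha+1}G=p(p^\alpha G)$, taking intersections at limits. Then
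$$u_G(\alpha)=\dim\,(p^\alpha G)[p]\,/\,(p^{\alpha+1}G)[p],\qquad \operatorname{supp}G=\{\alpha:u_G(\alpha)\ne0\}.$$
Note that $u_G(\gamma+\alpha)=u_{p^\gamma G}(\alpha)$. The group G is *reduced* if $p^\alpha G=0$ for some α, and the least such α is its *length*.

A *tree* is a subset of $\omega^{<\omega}$ closed under initial segments, or an object effectively coded as one. The rank of a node is $\operatorname{rk}\sigma=\sup\{\operatorname{rk}\tau+1:\tau\text{ a child of }\sigma\}$, and it is ∞ if σ lies on an infinite path. Put $T^\alpha=\{\sigma\in T:\operatorname{rk}\sigma\ge\alpha\}$.

We allow an X-computable group to have an X-c.e. domain. This does not change the isomorphism types obtained. These groups are uniformly closed under X-c.e. subgroups, direct sums, and direct limits along X-computable embeddings. "Uniformly" means that an index for the output is computed from indices for the inputs.

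We follow [AK] for the hyperarithmetical hierarchy. Thus $\Sigma^0_\alpha(X)$ means c.e. in $X^{(\alpha-1)}$ for finite α ≥ 1, and c.e. in $X^{(\alpha)}$ for infinite α. By $\Pi^0_0(X)$ we mean X-decidable. We use two standard facts.

* If G is X-computable, T is X-c.e. and β ≥ 1 is a computable ordinal, then $p^{\omega\beta}G$ and $T^{\omega\beta}$ are uniformly $\Pi^0_{2\beta}(X)$. This follows by induction from the definitions (cf. [C]). In particular, $p^{\omega i}G$ and $T^{\omega i}$ are uniformly c.e. in $X^{(2i)}$ for i < ω.
* Every $\Sigma^0_{\alpha+1}(X)$ predicate can uniformly be written as $\exists t\,Q$, where Q is $\Pi^0_\alpha(X)$ and holds for at most one t.

We need a generalization of G(T). Let C be a group and V a tree. Let E be obtained from C by adjoining a generator $g_\sigma$ for each nonroot node σ of V, with relations
$$pg_\sigma=x_\sigma+\sum_{\varnothing\neq\tau\subsetneq\sigma}c_{\sigma\tau}\,g_\tau\qquad(x_\sigma\in C,\ c_{\sigma\tau}\in\mathbb Z).\tag{1}$$
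If the generators are adjoined one at a time, parents first, each step is an extension of index p. So every element of E has a unique *normal form* $x+\sum k_\sigma g_\sigma$, with $x\in C$ and $0\le k_\sigma<p$. If the data are effective in X, then E is X-computable and C is X-decidable in E.

**Lemma 2.1.**

(a) *For all α, we have $p^\alpha E\subseteq C+\langle g_\sigma:\operatorname{rk}\sigma\ge\alpha\rangle$.*

(b) *Suppose that $x_\sigma\in p^{j+1}C$ whenever j < ω and $\operatorname{rk}\sigma\ge j$. Then C is pure in E, and $p^\omega E\subseteq p^\omega C+\langle g_\sigma:\operatorname{rk}\sigma\ge\omega\rangle$.*

*Proof.* Suppose V′ is a subtree of V and C′ ≤ C contains $x_\sigma$ for all nonroot σ ∈ V′. Then $C'+\langle g_\sigma:\sigma\in V'\rangle$ consists exactly of the normal forms with x ∈ C′ and $k_\sigma=0$ outside V′.

Part (a) follows by induction on α. At successors use (1): proper initial segments of a node of rank at least α have rank at least α+1. At limits use normal forms.

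For (b), the same induction gives $p^jE\subseteq p^jC+\langle g_\sigma:\operatorname{rk}\sigma\ge j\rangle$ for j < ω. Normal forms on the right have $x\in p^jC$. Both conclusions follow. ∎

In G(T), induction also shows that $g_\sigma\in p^\alpha G(T)$ whenever $\operatorname{rk}\sigma\ge\alpha$. Hence
$$p^\alpha G(T)=G(T^\alpha).\tag{2}$$
In particular, if G(T) is reduced then T is well-founded.

A *fork* is a pair π = {σ, τ} of distinct nodes with the same parent. Its *value* is $v(\pi)=\min(\operatorname{rk}\sigma,\operatorname{rk}\tau)$.

**Lemma 2.2.** *If π is a fork in a well-founded tree T, then $v(\pi)\in\operatorname{supp}G(T)$.*

*Proof.* Say $\alpha=\operatorname{rk}\sigma\le\operatorname{rk}\tau$. The element $g_\sigma-g_\tau$ has order p and lies in $p^\alpha G(T)$. If it lay in $p^{\alpha+1}G(T)$, then $g_\sigma$ would be generated by the subtree $T^{\alpha+1}\cup\{\tau\}$. This subtree omits σ, contradicting uniqueness of normal forms. ∎

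## 3. Jump inversion

We show how to realize a given noncomputable group as $p^{\omega\beta}B$ for a computable group B. For reduced groups and finite β, a result of this kind is due to Khisamiev [K]; see [C, §4]. We give a direct proof, because we need both a transfinite version and a version over a base group. The first lemma is a variant of the standard coding of jump hierarchies by trees with a unique path.

**Lemma 3.1.** *Let β ≥ 1 be a computable ordinal and f a $\Delta^0_{2\beta+1}(X)$ function. Uniformly, there is an X-c.e. tree U, with an X-computable labelling of its nonroot nodes, such that $U^{\omega\beta}$ is a single infinite path whose labels are f(1), f(2), ….*

*Proof.* All complexity classes are relative to X. Call a possibly empty tree R *β-sharp* if $R^{\omega\beta}$ is empty or is a single infinite path. A β-sharp tree is γ-sharp for all γ ≥ β.

Suppose that $R_{j,t}$ (j ≥ 1, t ≥ 0) are β-sharp trees, and that for each j at most one $R_{j,t}$ is ill-founded. Their *combination* is the tree whose nodes of length n are the tuples $(t_j,\nu_j)_{1\le j\le n}$ with $\nu_j\in R_{j,t_j}$ of length n. The parent of a node is obtained by deleting the last pair and shortening each remaining $\nu_j$ by one.

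The rank of a node is at most the rank of each of its $\nu_j$. Call a node *good* if all its $\nu_j$ have rank at least ωβ. There is at most one good node of each length, the good nodes form a chain, and all other nodes have rank less than ωβ. There are two cases.

* If for every j some $R_{j,t}$ is ill-founded, the good nodes form an infinite path, and the combination is β-sharp.
* Otherwise there are finitely many good nodes, and the root has rank less than ωβ+ω.

We claim that for each $\Pi^0_{2\beta}$ statement we can uniformly produce a β-sharp tree that is ill-founded exactly when the statement holds. We use effective transfinite recursion.

For β = 0, take a single infinite path or the empty tree. For β+1, write the statement as $\forall j\,\exists t\,Q(j,t)$, where Q is $\Pi^0_{2\beta}$ and witnesses t are unique. Combine the trees for the statements Q(j,t), and apply the two cases above.

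For limit β, write the statement as an effective conjunction of $\Pi^0_{2\beta_j}$ statements with $\beta_j<\beta$. Combine their trees, using only t = 0. If all conjuncts hold, the first case applies. If the j-th fails, the root has rank at most $\omega\beta_j+j<\omega\beta$. This proves the claim.

Finally, write $f(j)=y$ as $\exists w\,Q(j,y,w)$, where Q is $\Pi^0_{2\beta}$ with unique witnesses. Let $R_{j,\langle y,w\rangle}$ be the tree for Q(j,y,w), and let U be the combination. Label a node of length n by the first coordinate of $t_n$. ∎

**Proposition 3.2.** *Let β ≥ 1 be a computable ordinal and H an infinite group with a $\Delta^0_{2\beta+1}(X)$ presentation. Uniformly, there is an X-computable group B with $p^{\omega\beta}B\cong H$.*

*Proof.* Effectively in the presentation, choose generators $z_1,z_2,\dots$ of H with $|\langle z_1,\dots,z_j\rangle|=p^j$. Write $pz_j=\sum_{l<j}c_{jl}z_l$, and let f(j) code the vector $(c_{jl})_{l<j}$. Take U from Lemma 3.1. Read the label of any node σ of length j as an integer vector $(c_l)_{1\le l<j}$, and impose the relation $pg_\sigma=\sum_l c_l\,g_{\sigma\restriction l}$. By normal forms, the nodes of the path generate a copy of H.

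Fix a computable tree W whose root has rank ωβ. At each nonroot σ ∈ U, graft the tree
$$\{(\tau,w):\ \sigma\subseteq\tau\in U,\ w\in W,\ |w|=|\tau|-|\sigma|\},$$
identifying its root with σ. In this tree, (τ,w) has rank $\min(\operatorname{rk}\tau,\operatorname{rk}w)$. So grafting does not change the ranks of the nodes of U, and every new node has rank less than ωβ. For each new node, impose the relation that p times it is its parent. Let B be the resulting group.

By Lemma 2.1(a) with C = 0, the subgroup $p^{\omega\beta}B$ is contained in the group generated by the path. Conversely, the tree grafted at a node σ of the path has rank ωβ, so $g_\sigma\in p^{\omega\beta}B$. ∎

## 4. Deleting Ulm invariants

Call a sequence of natural numbers *n-narrow* if it has no strictly decreasing subsequence of length n+1.

**Lemma 4.1.** *Let B be an X-computable group and $(h_s)$ an X-computable n-narrow sequence. Let M be the set of numbers that occur infinitely often in $(h_s)$. Uniformly, there is an X-computable group P ⊇ B with*
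$$\operatorname{supp}P\cap\omega=\omega\setminus M\qquad\text{and}\qquad p^n(p^\omega P)\subseteq p^\omega B.$$
*Consequently $p^{\omega\cdot2}P=p^{\omega\cdot2}B$.*

*Proof.* Let $P_0=B$. To form $P_{s+1}$, first adjoin freely, for each a in the X-c.e. set $(p^{h_s}P_s)[p]$, an element $c_a$ with
$$p^{h_s+1}c_a=a.$$
Then take the direct sum with $\mathbb Z/p\oplus\dots\oplus\mathbb Z/p^{s+1}$. Put $P=\bigcup_sP_s$. Each step is an extension of the form (1), so P is X-computable. Each $P_{s+1}$ is the sum of $P_s$ and a subgroup of bounded exponent, so $p^\omega P_s=p^\omega B$ for all s.

We examine when a homomorphism $\varphi:P_s\to\mathbb Z/p^e$ extends to $P_{s+1}$. It suffices that φ(a) be divisible by $p^{h_s+1}$ for each $a\in(p^{h_s}P_s)[p]$.

* If $e\le h_s$, then φ(a) = 0, so φ extends.
* If $e\ge h_s+2$, then φ(a) is killed by p and hence divisible by $p^{e-1}$, so φ extends.
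* If $e=h_s+1$, compose φ with the quotient map to $\mathbb Z/p^{e-1}$. The composite extends, by the first case.

Start with $\varphi:P_s\to\mathbb Z/p^e$ and apply this at all later steps. The successive passages to a quotient occur at steps t where $h_t$ equals e−1, e−2, and so on. Narrowness permits at most n of them. Thus, for some j ≤ min(n,e), the reduction of φ modulo $p^{e-j}$ extends to a homomorphism $P\to\mathbb Z/p^{e-j}$.

Let $x\in p^\omega P$, and choose s with $x\in P_s$. Every homomorphism from P to a finite group kills x. By the preceding paragraph, every $\varphi:P_s\to\mathbb Z/p^e$ therefore kills $p^nx$. Each quotient $P_s/p^eP_s$ is a direct sum of finite cyclic groups, so $p^nx\in p^\omega P_s=p^\omega B$. Hence
$$p^n(p^\omega P)\subseteq p^\omega B\subseteq p^\omega P.$$
Applying $p^\omega$ gives $p^{\omega\cdot2}P=p^{\omega\cdot2}B$.

Let k ∈ M and $a\in(p^kP)[p]$. For some large s we have both $a\in(p^kP_s)[p]$ and $h_s=k$. Thus $a\in p^{k+1}P$, and so $u_P(k)=0$.

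If k ∉ M, choose s ≥ k beyond all occurrences of k. The projection of $P_{s+1}$ onto its new summand $\mathbb Z/p^{k+1}$ extends to P without passing to a quotient. So that cyclic group is a summand of P, and $u_P(k)\neq0$. ∎

## 5. Groups with no computable tree

**Lemma 5.1.** *From an X-c.e. tree T we can uniformly produce an X-computable 2-narrow sequence $(h_s)$ with the following property. If T is well-founded and its root has infinite rank, then $(h_s)$ is eventually constant and its limit belongs to $\operatorname{supp}G(T)$.*

*Proof.* Enumerate T as an increasing union of finite trees $T_s$. For a fork π in $T_s$, let $v_s(\pi)$ be its value computed in $T_s$. This is nondecreasing in s, with supremum min(v(π), ω). Say that a fork π′ is *above* π if its nodes properly extend a node of π.

The construction runs in phases. At each stage s we output $h_s$ and then decide whether to begin the next phase.

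* In phase 0, output 0. When a fork appears, call it $\pi_1$ and begin phase 1.
* In phase k ≥ 1, output $h_s=v_s(\pi_k)$. Let $b_k$ be the largest number output before phase k. If $T_s$ has a fork π′ above $\pi_k$ with $v_s(\pi')\ge b_k$, set $\pi_{k+1}=\pi'$ and begin phase k+1.

Within a phase the outputs are nondecreasing. Every output of phase k+1 is at least $b_k$, hence at least every output of phases 0, …, k−1. So if s < t and $h_s>h_t$, then s and t lie in consecutive phases. This cannot hold for all three pairs from a triple of stages. The sequence is therefore 2-narrow, whatever T is.

Now suppose that T is well-founded and its root has infinite rank. Any node of infinite rank has an extension of rank exactly ω, whose children have unbounded finite ranks. So any node of infinite rank is properly extended by forks of arbitrarily large finite value. In particular, phase 0 ends.

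Infinitely many phases would give an infinite path through the parents of the forks $\pi_k$. So there is a last phase k ≥ 1. If $v(\pi_k)$ were infinite, a fork above $\pi_k$ of value at least $b_k$ would eventually be found, and the phase would end. Thus $v(\pi_k)$ is finite and is the eventual value of $h_s$. Apply Lemma 2.2. ∎

**Proof of Theorem A.** We work relative to an arbitrary oracle Z. List the Z-c.e. trees as $T_0,T_1,\dots$, and put
$$\lambda_e=\omega\cdot(2e),\qquad X_e=Z^{(4e)}.$$
The tree $T_e^{\lambda_e}$ is uniformly $X_e$-c.e. Apply Lemma 5.1 to it, obtaining a sequence $h^e$. Let $M_e$ be the set of numbers that occur infinitely often in $h^e$.

Given an infinite $X_{e+1}$-computable group H, apply Proposition 3.2 with β = 2, and then Lemma 4.1 with $h^e$. This uniformly produces an $X_e$-computable group $\Psi_e(H)$ with
$$p^{\omega\cdot2}\Psi_e(H)\cong H,\qquad M_e\cap\operatorname{supp}\Psi_e(H)=\varnothing.$$
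Also apply Lemma 4.1 to B = 0 and $h^e$. This gives an unbounded $X_e$-computable group $A_e$ with $p^{\omega+2}A_e=0$ and $M_e\cap\operatorname{supp}A_e=\varnothing$. Define
$$G_j=\Psi_0\Psi_1\cdots\Psi_{j-1}(A_j),\qquad G=\bigoplus_{j<\omega}G_j.$$
The groups $G_j$ are uniformly Z-computable. Each is reduced, with length between $\lambda_j+\omega$ and $\lambda_j+\omega+2$. So G is a Z-computable reduced group of length ω².

For all e and j, the support of $p^{\lambda_e}G_j$ misses $M_e$. This holds by construction when e ≤ j, and the group is zero when e > j. Hence
$$M_e\cap\operatorname{supp}(p^{\lambda_e}G)=\varnothing.\tag{3}$$

Suppose $G\cong G(T_e)$. By (2), $G(T_e^{\lambda_e})\cong p^{\lambda_e}G$, which is reduced and unbounded. So $T_e^{\lambda_e}$ is well-founded and its root has infinite rank. By Lemma 5.1, $h^e$ has a limit in the support of $p^{\lambda_e}G$. This limit belongs to $M_e$, contradicting (3). ∎

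**Proof of Theorem B.** Suppose $X\le_T0^{(\alpha)}$, with α computable. Choose a computable ordinal $\lambda=\omega^\delta>\alpha$ with δ ≥ 1. Then 2·λ = λ and $X^{(\lambda)}\equiv_T0^{(\lambda)}$. Put $Z=0^{(\lambda+1)}$.

Theorem A relative to Z gives a reduced Z-computable group H of length ω² with no Z-c.e. p-basic tree. Proposition 3.2 gives a computable group G with $p^{\omega\lambda}G\cong H$. It is reduced and has length ωλ+ω².

Suppose G ≅ G(T) for an X-c.e. tree T. Then $T^{\omega\lambda}$ is $\Pi^0_\lambda(X)$, hence Z-computable. By (2) it is a p-basic tree for H, a contradiction. The choice λ = ω handles all arithmetical X at once and gives length ω²·2. ∎

## 6. The complexity of computable presentability

Lemma 4.1 may alter $p^\omega B$, which is why the proof of Theorem A used only every second block. For Theorem C we must control all blocks. We do this by absorbing the unwanted elements of infinite height into a prescribed group.

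### 6.1. Exact realization

**Lemma 6.1.** *Let n, N ≥ 1. Let C be an X-computable group with $p^n(p^\omega C)=0$, and let H be an unbounded X″-computable group. Uniformly, there is an X-computable group E ⊇ C such that:*

1. *C is pure and X-decidable in E;*
2. *$p^\omega E\cong H^{\oplus\omega}$;*
3. *Q = E/C is unbounded, and is the union of an X-computable chain of finite groups $0=Q_0\le Q_1\le\cdots$ with $Q_t[p]\subseteq p^{N-1}Q_t$.*

*Proof.* Put $K=p^\omega C$. Using X″, we first embed K in $H^{\oplus\omega}$ with decidable image of infinite index.

Fix a copy J of $(\mathbb Z/p^n)^{\oplus\omega}$ inside the even-numbered summands of $H^{\oplus\omega}$. Enumerate K as a chain of finite groups in which each step has index at most p, and extend an embedding into J step by step. Since J is an injective $\mathbb Z/p^n$-module, the current embedding extends homomorphically to the next generator. We may add any element of the infinite group J[p] to that generator's image. All but finitely many choices give an embedding whose image avoids a prescribed finite set disjoint from the old image. So at step t we can permanently exclude those of the first t elements of $H^{\oplus\omega}$ that are not yet in the image. The image is then X″-decidable, and we identify it with K.

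Still using X″, choose $z_1,z_2,\dots$ generating $H^{\oplus\omega}$ over K, each giving an extension of index p. Write
$$pz_j=x_j+\sum_{l<j}c_{jl}z_l\qquad(x_j\in K).$$
Apply Lemma 3.1 with β = 1 to the sequence of these relations. Read the label of each nonroot node σ as a relation (1), with $x_\sigma\in C$. Keep only those nodes σ such that
$$x_\tau\in p^{|\sigma|+N+1}C\quad\text{for all nonroot }\tau\subseteq\sigma.$$
They form an X-c.e. tree U, and $U^\omega$ is still the distinguished path.

Graft trees onto U as in Proposition 3.2, obtaining a tree V. Then attach a chain of N new nodes to every nonroot node of V. Each node outside U gets the relation that p times it is its parent. Let E be the resulting extension of C.

In the final tree, a nonroot σ ∈ U has rank $N+\operatorname{rk}_U\sigma$, and all nodes outside U have finite rank. If σ ∈ U has final rank at least j, it has an extension in U of length at least j−N, so $x_\sigma\in p^{j+1}C$. By Lemma 2.1(b), C is pure in E, and $p^\omega E$ is contained in the group generated by K and the path. The grafted trees give the reverse inclusion. By normal forms, this group is isomorphic to $H^{\oplus\omega}$.

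The generators on the path are nonzero and of infinite height in Q, so Q is unbounded. The subgroup $p^NQ$ is generated by V, and $Q/p^NQ$ is a direct sum of copies of $\mathbb Z/p^N$. Hence $Q[p]\subseteq p^{N-1}Q$.

By induction on j ≤ N, it follows that Q contains every element of its divisible hull killed by $p^j$. Given a finite F ≤ Q, take a divisible hull of F inside that of Q, and add to F all elements of this hull killed by $p^N$. The result is a finite F′ ≤ Q with $F'[p]\subseteq p^{N-1}F'$. So the chain $(Q_t)$ can be found by search. ∎

An *X-monotone number* is an element of ω ∪ {∞} given as the supremum of an X-computable nondecreasing sequence of natural numbers.

**Proposition 6.2.** *Let $m_1,\dots,m_n$ be X-monotone numbers, n ≥ 1, and let H be an unbounded X″-computable group. Uniformly, there is an X-computable group P with*
$$\operatorname{supp}P\cap\omega=\omega\setminus\{m_1,\dots,m_n\},\qquad p^\omega P\cong H^{\oplus\omega}.$$

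*Proof.* By sorting the approximations at each stage, assume $m_1\le\dots\le m_n$. Put $m_0=-1$ and $m_{n+1}=\infty$. A *guess* is a pair of integers γ = (r,k) with 0 ≤ r ≤ n and k ≥ −1. It is *true* if $m_r=k$ and $m_{r+1}=\infty$. Exactly one guess is true.

Interleaving the n approximations gives an n-narrow sequence. The numbers that occur infinitely often in it are exactly the finite $m_j$.

*Sites.* To open a *site* for a finite group F, apply Lemma 4.1 to F and this sequence. We obtain a group C ⊇ F, the *core* of the site, with
$$\operatorname{supp}C\cap\omega=\omega\setminus\{m_1,\dots,m_n\},\qquad p^n(p^\omega C)=0.$$
For each guess γ = (r,k), apply Lemma 6.1 with N = k+2, obtaining $E^\gamma$ and $(Q^\gamma_t)$. Let $E^\gamma_t$ be the preimage of $Q^\gamma_t$ in $E^\gamma$. A pure subgroup of finite index is a direct summand. So we can search for decompositions
$$E^\gamma_t=C\oplus F^\gamma_t,\qquad F^\gamma_t\cong Q^\gamma_t.$$
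The site has a counter t(γ), initially 0, for each guess.

*Construction.* Begin with one site, for F = 0. At any time, the current group is the direct sum, over the sites opened so far, of the groups
$$C\oplus\bigoplus_{\gamma\text{ not discarded}}F^\gamma_{t(\gamma)}.$$
At stage s, treat the first s guesses γ = (r,k) at each previously opened site as follows, skipping those already discarded there.

* Suppose the current approximation to $m_r$ equals k, and $Q^\gamma_{t(\gamma)+1}$ is killed by $p^m$, where m is the current approximation to $m_{r+1}$. (The second condition is omitted if r = n.) Increase the counter by one. Embed the old group in the new one using $E^\gamma_t\subseteq E^\gamma_{t+1}$.
* Suppose the current approximation to $m_r$ exceeds k. Discard γ at this site. Open a new site for $F^\gamma_{t(\gamma)}$, and embed that summand in the new core.

Let P be the direct limit. It is X-computable.

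*Verification.* Fix a site. The counter of the true guess tends to infinity. Consider a false guess γ = (r,k) that is never discarded. If $m_r<k$, its counter stays at 0. Otherwise $m_r=k$ and $m_{r+1}<\infty$. Its counter then settles, because $Q^\gamma$ is unbounded, and the support of its final group $F^\gamma_{t(\gamma)}$ lies strictly between $m_r$ and $m_{r+1}$. The summand of a discarded guess has been absorbed into the core of another site.

Thus P is the direct sum of the groups $E^\gamma$ for the true guess, one for each site, and of finite groups whose supports miss every $m_j$. In particular, $p^\omega P\cong H^{\oplus\omega}$.

Write E, Q for $E^\gamma,Q^\gamma$, where γ = (r,k) is true. Purity of C gives exact sequences
$$0\to(p^jC)[p]\to(p^jE)[p]\to(p^jQ)[p]\to0\qquad(j<\omega).$$
Hence $u_E(j)=u_C(j)+u_Q(j)$. The support of Q lies above k, and every finite $m_j$ is at most k. So E and C have the same support below ω, as required. ∎

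**Proposition 6.3.** *Let $m_{i,e}$, for e ≤ i < ω, be uniformly $0^{(2i)}$-monotone numbers, and put $S_i=\omega\setminus\{m_{i,e}:e\le i\}$. Suppose there is an infinite set L such that "i ∈ L" is uniformly decidable from $0^{(2i)}$, and $S_i=\omega$ for all i ∈ L. Then there is a computable reduced group G of length ω² with*
$$u_G(\omega i+k)=\begin{cases}\infty&k\in S_i,\\0&k\notin S_i.\end{cases}\tag{4}$$

*Proof.* Let $\Phi_i$ be the operation H ↦ P of Proposition 6.2, for the oracle $0^{(2i)}$ and the numbers $m_{i,0},\dots,m_{i,i}$. By the recursion theorem, there is a computable sequence of indices for $0^{(2i)}$-computable presentations $A_i$ satisfying
$$A_i=\bigoplus_{k\ge1}\mathbb Z/p^k\quad(i\in L),\qquad A_i=\Phi_i(A_{i+1})\quad(i\notin L).$$
Here the i-th program first decides whether i ∈ L and then follows the appropriate clause. Downward induction from the next element of L shows that each of these indices does present an unbounded reduced group.

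The groups $G_j=\Phi_0\cdots\Phi_{j-1}(A_j)$ are uniformly computable and reduced. If l is the least element of L with l ≥ j, then $G_j$ has support $\{\omega i+k:i\le l,\ k\in S_i\}$. Take $G=\bigoplus_jG_j^{\oplus\omega}$. ∎

### 6.2. Proof of Theorem C

Put $Y=0^{(\omega)}$. List the c.e. subgroups of $\mathbb Z(p^\infty)^{\oplus\omega}$ as $B_0,B_1,\dots$. Up to isomorphism these are exactly the computable groups, since every computable group embeds effectively in $\mathbb Z(p^\infty)^{\oplus\omega}$, one finite subgroup at a time.

*Upper bound.* By Zippin's theorem [F], a function ω² → ω ∪ {∞} gives the invariants of a reduced group of length ω² exactly when every block has infinitely many nonzero values. So being a description is $\Pi^0_1(Y)$. By Ulm's theorem, the described group has a computable copy if and only if there is an e such that:

* for every i, the i-th block of $B_e$ agrees with the description; and
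* for every nonzero $y\in B_e$, there is an i with $y\notin p^{\omega i}B_e$.

This condition is $\Sigma^0_3(Y)$.

*Hardness.* Let A be $\Sigma^0_3(Y)$ and fix an input x. Write "x ∈ A" as $\exists a\,\exists^\infty t\,R(x,a,t)$ with R decidable in Y. Put $b_{\langle a,t\rangle}=a$ if R(x,a,t) holds, and $b_{\langle a,t\rangle}=\langle a,t\rangle$ otherwise. Then x ∈ A if and only if some value occurs infinitely often in the sequence b.

We slow b down to a sequence $(a_i)$ with $a_i$ uniformly computable from $0^{(2i)}$. At step i, run the computation of the next unused term of b for i steps, allowing queries only to columns 0, …, 2i of Y. If it halts, let $a_i$ be that term. Otherwise let $a_i=i$. Every term of b is eventually used. So if x ∈ A, some value occurs infinitely often in $(a_i)$, and if x ∉ A, then $a_i\to\infty$.

We define $m_{i,e}$, for e ≤ i, by recursion on i. Call e *active at i* if e ≤ i, $e<a_i$, and $m_{j,e}=\infty$ whenever e ≤ j < i. If e is not active at i, put $m_{i,e}=\infty$.

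If e is active at i, we look for a *witness*, namely an element y of order p in $p^{\omega i}B_e$. If e was active at i−1, keep the previous witness. Otherwise take the first one found using $0^{(2i)}$. Put
$$m_{i,e}=\sup\{k<\omega:y\in p^{\omega i+k}B_e\},$$
with $m_{i,e}=0$ if no witness is ever found. When e is active at both i−1 and i, we have $m_{i-1,e}=\infty$, so the previous witness exists and lies in $p^{\omega i}B_e$.

Whether a $0^{(2j)}$-monotone number is infinite is decidable from $0^{(2j+2)}$. Hence activity at i is uniformly decidable from $0^{(2i)}$, and the $m_{i,e}$ are uniformly $0^{(2i)}$-monotone. Put $S_i=\omega\setminus\{m_{i,e}:e\le i\}$, and let G be the reduced group of length ω² with invariants (4). We can compute a description of G from x. Each $S_i$ is cofinite, so G has the additional properties stated in the theorem.

Suppose x ∈ A, and let a occur infinitely often in $(a_i)$. For each e there is at most one i with $m_{i,e}<\infty$. Choose $i_0$ beyond all such i for e < a. Then $L=\{i\ge i_0:a_i=a\}$ satisfies the hypotheses of Proposition 6.3. So G has a computable copy.

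Suppose x ∉ A, and fix e. If some $m_{i,e}$ is finite, then either $p^{\omega i}B_e=0$, or $\omega i+m_{i,e}$ lies in the support of $B_e$ but not in that of G. If every $m_{i,e}$ is infinite, then e is active at all large i, because $a_i\to\infty$. Its witness is then eventually fixed, and is a nonzero element of $p^{\omega^2}B_e$. In every case $B_e\not\cong G$. So G has no computable copy. ∎

## 7. Ordered abelian groups

**Proof of Theorem D.** By a theorem of Tennenbaum (see [Ro, Chapter 16]), there is a computable linear order of type ω+ω\* with no computable subset of type ω or ω\*. Its initial segment of type ω is therefore not c.e. Relativizing to 0′, fix a 0′-computable order ≺ on ω, of type ω+ω\*, whose initial segment I of type ω is not $\Sigma^0_2$. We may assume that 0 is its least element.

Let R be ℤ or ℚ, let $q_i$ be the i-th prime, and put $A_i=R+R\sqrt{q_i}\subseteq\mathbb R$. Let $G=\bigoplus_iA_i$. The *leading index* of a nonzero element is the ≺-largest index at which it has a nonzero coordinate. Order G by giving each nonzero element the sign of that coordinate. The group is free abelian if R = ℤ and divisible if R = ℚ.

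*G has a computable copy.* We collapse Archimedean classes when the approximation to ≺ changes, as in [M1]. By the limit lemma, choose uniformly computable linear orders $\prec_s$ on {0, …, s}, with least element 0, that eventually agree with ≺ on each finite set. Let $G_s=\bigoplus_{i\le s}A_i$, ordered using $\prec_s$. Let $k_s$ be the largest k ≤ s such that $\prec_s$ and $\prec_{s+1}$ agree on {0, …, k}.

Given a finite $D\subseteq G_s$, we can effectively find a homomorphism $\theta_s:G_s\to G_{s+1}$ that retracts $G_s$ onto $\bigoplus_{i\le k_s}A_i$ and preserves the signs of all elements of D. To do so, eliminate the indices $i>k_s$ one at a time. Let j be the immediate $\prec_s$-predecessor of i among the remaining indices. Fix the other summands, and map $A_i$ into $A_j$ by
$$a+b\sqrt{q_i}\ \longmapsto\ N(a+br).$$
Take r to be a rational sufficiently close to $\sqrt{q_i}$, and N a sufficiently large multiple of its denominator. Then the finitely many relevant elements with leading index i keep their signs. All other elements keep their signs automatically.

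At step s, let D consist of the images in $G_s$ of the first s elements of each of $G_0,\dots,G_s$. The sign of each element (positive, zero or negative) is then constant from a computable stage on. So the direct limit is a computable ordered group.

For each k, the maps $\theta_s$ eventually fix $\bigoplus_{i\le k}A_i$, with the order it has in G. This embeds G in the limit. The embedding is onto, because every $\theta_s$ maps elements supported on {0, …, k} to elements supported on {0, …, k}.

*No computable copy has a computable basis.* Suppose one does. Linear dependence in that copy is decidable, since we can search for the rational coordinates of any element in the basis. Let F be the set of x such that the convex subgroup generated by x has finite rank. Then x ∈ F if and only if
$$\exists k\ \forall n\ \forall y_1,\dots,y_k\ \big(|y_1|,\dots,|y_k|\le n|x|\ \Rightarrow\ y_1,\dots,y_k\text{ are linearly dependent}\big).$$
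So F is $\Sigma^0_2$ in this copy. In G, a nonzero element lies in F exactly when its leading index lies in I. We claim that
$$i\in I\iff\exists x\in F\ \exists y\ \Big(x>0\ \wedge\ \forall m,n\ge1\ \big(mx<ny\leftrightarrow m^2<q_in^2\big)\Big).$$

If i ∈ I, take x = 1 and $y=\sqrt{q_i}$ in $A_i$. Conversely, the inequalities force x and y to have the same leading index j, with leading coordinates in the ratio $\sqrt{q_i}$. Hence $\sqrt{q_i}\in\mathbb Q(\sqrt{q_j})$, so i = j. Since x ∈ F, we get i ∈ I.

The claim makes I a $\Sigma^0_2$ set, a contradiction. ∎
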